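# Determining the Number of Common Trends in High-Dimensional Time Series

Claude

*Autonomous unpublished manuscript*

*Abstract:* When the dimension $N$ of a time series is proportional to its length $T$, cointegration theory covers systems in which nearly all components are random walks. The opposite case, a few common trends among many stationary components, has been left open. We solve it for Gaussian series with an arbitrary mixing matrix and nonparametric short-run dynamics. Our test uses the noise block of a small matrix of low-frequency canonical correlations and has a standard normal limit. It keeps its level whatever the form of the trends, and it detects weak trends at the optimal rate $N^{1/4}/T$. We also give a test for the reverse hypothesis, and show that the number of trends can be estimated consistently if and only if it is $o(T)$.

## 1. Introduction

Large collections of economic time series are often thought to be driven by a few stochastic trends, whose number must be chosen before further modelling. Following the triangular representation of Phillips (1991), we assume that the observed $N$-variate series is generated as

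$$x_t=\mu+\Omega\begin{pmatrix}w_t\\u_t\end{pmatrix},\qquad t=1,\dots,T. \tag{1.1}$$

Here $w_t\in\mathbb R^s$ contains the trends, $u_t\in\mathbb R^r$ is stationary, and $r=N-s$ is the cointegration rank. The level $\mu$ is arbitrary and may be random, and $\Omega$ is an unknown invertible matrix. The objective is to determine $s$.

For fixed $N$, the standard solution is the likelihood ratio test of Johansen (1991). Alternatives include Stock and Watson (1988) and, with stationarity as the null, Nyblom and Harvey (2000). Closest to us are the methods that project the data on a few smooth functions of time (Bierens, 1997; Müller and Watson, 2008). In particular, Franchi, Georgiev and Paruolo (2024) determine $s$, for fixed $N$, from the canonical correlations between the data and such functions.

For growing $N$, one line of work uses principal components and related eigenanalyses. These are not invariant to $\Omega$ and need restrictions on it. Bai (2004) and Barigozzi and Trapani (2022) assume a factor structure, and Zhang, Robinson and Yao (2019) let $N$ grow more slowly than $T^{1/2}$.

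A second line keeps the invariance and takes $N$ proportional to $T$. Onatski and Wang (2018) explained why Johansen's test over-rejects in this regime, and Bykhovskaya and Gorin (2022a, 2022b) obtained valid tests of $r=0$ for pure random walks. Bykhovskaya and Gorin (2022a, Section 3.2) name two cases in which rank determination might be feasible: small $r$ and small $N-r$. For the second they take a first step, by studying white noise. The difficulty is that the stationary part has of the order of $N^2$ nuisance parameters per lag, which cannot be estimated consistently.

We solve the case of small $N-r$ using an idea from blind source separation. Virta and Nordhausen (2018) test the number of signals through the block of a matrix statistic that remains after the leading components are removed. They show that this block can be replaced by the true noise block, even when the individual signals are unidentifiable, and that its limit is free of parameters. We apply their scheme to a matrix indexed by frequencies, with the trends as signals. The new step is to show that the whole stationary part affects this matrix through only two scalars, both of which can be read from its spectrum.

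To our knowledge, this gives the first $\Omega$-invariant tests with parameter-free limits for a few trends when $N/T$ does not vanish and the dynamics are nonparametric. It also identifies the growth rate of $s$ at which consistent estimation breaks down.

Section 2 states the assumptions and results. Section 3 presents the lemmas behind them, Section 4 gives two examples, and Section 5 discusses the limitations. All proofs are in Appendix A.

## 2. Main results

Throughout, $T\to\infty$ and $N\le cT$ for a constant $c<1$. The model may change with $T$ as long as the constants in the assumptions stay fixed, so the results are uniform. We write $\lambda_j(\cdot)$ for the $j$th largest eigenvalue, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and nuclear norms.

For $j=1,\dots,T-1$, let

$$\omega_j=\pi j/T,\qquad \psi_j(t)=\sqrt{2/T}\cos\{\omega_j(t-1/2)\},\qquad d_j=\sum_{t=1}^T\psi_j(t)x_t.$$

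The vectors $\psi_j\in\mathbb R^T$ are orthonormal and orthogonal to the constants. Given a cut-off $m$, define

$$S=\sum_{j=m+1}^{T-1}d_jd_j^\top,\qquad F_k=(d_i^\top S^{-1}d_j)_{i,j=1}^k,\qquad k\le m.$$

These matrices $F_k$ do not depend on $\mu$ or $\Omega$. We estimate the centre and spread of the spectrum of $F_m$ after dropping its $m_0=\lceil m^{1/3}\rceil$ largest eigenvalues:

$$\hat\tau=\frac1{m-m_0}\sum_{j>m_0}\lambda_j(F_m),\qquad \hat\sigma^2=\frac1{m^2}\sum_{j>m_0}\{\lambda_j(F_m)-\hat\tau\}^2.$$

Fix an integer $K$. For $0\le q<K$, our statistic for the hypothesis $H_{0q}:s\le q$ is

$$J_q=\frac1{\sqrt{2(K-q)}}\sum_{j=q+1}^K\hat g_j,\qquad \hat g_j=\frac{\lambda_j(F_K)-\hat\tau}{\hat\sigma}.$$

We study it in the regime

$$N\to\infty,\qquad m\to\infty,\qquad m=o(\sqrt N). \tag{2.1}$$

Our first assumption describes the stationary part, together with a series $v_t\in\mathbb R^\ell$ that drives the trends.

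**Assumption 1.** The series $z_t=(v_t^\top,u_t^\top)^\top$ is centred, stationary and Gaussian. For a constant $C_0$, its autocovariances $\Gamma_h=\mathrm E(z_{t+h}z_t^\top)$ satisfy

$$\sum_{h\in\mathbb Z}(1+|h|)\|\Gamma_h\|\le C_0,\qquad \sum_{h\in\mathbb Z}\Gamma_he^{-ih\omega}\succeq C_0^{-1}I\quad\text{for all }\omega.$$

No sparsity, low rank or autoregressive form is required. As $\Omega$ is arbitrary, the bounds need only hold in some coordinate system.

**Assumption 2.** The dimensions $s$ and $\ell$ are bounded. The path $(w_1,\dots,w_T)$ is a function of $(v_1,\dots,v_T)$ and of a random element independent of $(z_t)$. The matrix $S$ is almost surely invertible.

This allows unit roots, near unit roots, long memory, explosive paths and deterministic breaks, all of any magnitude. It is enough for controlling the level. For exact limits and power, the trends must be visible.

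**Assumption 3.** We have $w_t=\vartheta(a_1+\dots+a_t)+b_t$, where $\vartheta=\vartheta_T>0$, $a_t$ consists of $s$ coordinates of $v_t$, and $b_t$ is either zero or consists of $s$ other coordinates of $v_t$.

We call the case $\vartheta=1$, $v_t=a_t$, $b_t=0$ the *standard model*. Small values of $\vartheta$ describe random walks buried in noise, and the relevant condition turns out to be

$$\vartheta T/N^{1/4}\to\infty. \tag{2.2}$$

Let $\mathrm{GOE}_k$ be a symmetric $k\times k$ matrix whose entries on and above the diagonal are independent centred normals, with variance 2 on the diagonal and 1 above it. Let $z_\alpha$ be the upper $\alpha$-quantile of $\mathcal N(0,1)$.

**Proposition 1.** *Let (2.1) and Assumptions 1 and 2 hold.*

*(i) Under $H_{0q}$ there are random matrices $G\rightsquigarrow\mathrm{GOE}_{K-q}$ such that*

$$\hat g_{q+j}\le\lambda_j(G)+o_p(1),\qquad j=1,\dots,K-q. \tag{2.3}$$

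*In particular, $\limsup \mathbb P(J_q>z_\alpha)\le\alpha$.*

*(ii) If also $s=q$, and Assumption 3 and (2.2) hold, then (2.3) is an equality. Consequently,*

$$J_q\rightsquigarrow\mathcal N(0,1),\qquad \frac12\sum_{j>q}\hat g_j^2\rightsquigarrow\chi^2_{(K-q)(K-q+1)/2}.$$

The limits involve neither $N/T$ nor the dynamics. We prefer $J_q$ to the chi-squared statistic because it is monotone in the eigenvalues, so that (2.3) protects it when $s<q$. Rank tests do not have this property in general (Chen and Fang, 2019).

The next result shows that (2.2) is exactly what detection requires.

**Proposition 2.** *Let (2.1) hold.*

*(i) Under Assumptions 1–3 and (2.2), if $s>q$, then $J_q\to_p\infty$.*

*(ii) If $\vartheta T/N^{1/4}\to0$, there are a model with $q$ trends and a mixture of models with $q+1$ trends, all satisfying Assumptions 1–3, whose total variation distance tends to zero.*

The models in (ii) have white noise and an orthogonal $\Omega$. Not knowing the covariance and the dynamics therefore costs nothing in the rate.

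To estimate $s<K$, take the smallest $q$ with $J_q\le z_\alpha$. By Proposition 1(i), this exceeds $s$ with asymptotic probability at most $\alpha$. Under Assumption 3 and (2.2), it equals $s$ with probability tending to $1-\alpha$.

Johansen's null hypothesis points in the other direction, $H'_{0q}:s\ge q$. To test it, let $P$ be the orthogonal projection of $\mathbb R^T$ onto the span of the $N$ centred component series. Let $\hat\rho_1\ge\dots\ge\hat\rho_K$ be the eigenvalues of $(\psi_i^\top P\psi_j)_{i,j\le K}$. These are the squared canonical correlations between the data and $\psi_1,\dots,\psi_K$. Put

$$L_q=\frac{\hat\rho_q-\hat\rho_K}{1-\hat\rho_K},\qquad 1\le q<K.$$

For independent $y_j\sim\mathcal N(0,j^{-2}I_s)$, define

$$\Pi^{(s)}=\Big(y_i^\top\Big(\sum_{l\ge1}y_ly_l^\top\Big)^{-1}y_j\Big)_{i,j\le K},\qquad \Pi^{(0)}=0.$$

**Proposition 3.** *In the standard model under Assumption 1, with $s<K$ fixed, $L_q\rightsquigarrow\lambda_q(\Pi^{(s)})$. The limit is zero if $s<q$, is positive and has no atoms if $s\ge q$, and is stochastically increasing in $s$.*

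Hence, rejecting $H'_{0q}$ when $L_q$ falls below the $\alpha$-quantile of $\lambda_q(\Pi^{(q)})$ gives a consistent test of asymptotic level $\alpha$. Here $N$ may be fixed or growing.

Our last result lets the number of trends diverge.

**Proposition 4.** *Consider the standard model under Assumption 1.*

*(i) Let $m=\lfloor\eta T\rfloor$ with $0<\eta<1-c$. Let $\kappa\to\infty$ with $(s+1)\kappa=o(T)$. Then the number of eigenvalues of $F_m$ exceeding $\kappa$ equals $s$ with probability tending to one.*

*(ii) For all $\varepsilon,\delta>0$ there is a $C_0$ with the following property. If $\varepsilon T\le s\le N$, then for large $T$ every estimator of the number of trends errs with probability at least $1/2-\delta$ in some model with $s$ or $s-1$ trends.*

Thus an upper bound on $s$ permits consistent estimation for every $C_0$ if and only if that bound is $o(T)$. The cointegration rank itself may be proportional to $T$.

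## 3. Theoretical derivations

By invariance we take $\mu=0$ and $\Omega=I$. Write $W=(w_1,\dots,w_T)$, $U=(u_1,\dots,u_T)$ and $\Psi_k=(\psi_1,\dots,\psi_k)$. Partition $S$ into the blocks $S_{ww},S_{wu},S_{uw},S_{uu}$, and put $R=S_{wu}S_{uu}^{-1}$ and $S_{w\cdot u}=S_{ww}-RS_{uw}$. The letter $C$ denotes constants that do not depend on $T$.

We first separate the noise from the signal.

**Lemma 1.** *We have $F_k=F_k^u+\Theta_k$, where*

$$F_k^u=(U\Psi_k)^\top S_{uu}^{-1}U\Psi_k,\qquad \Theta_k=\{(W-RU)\Psi_k\}^\top S_{w\cdot u}^{-1}(W-RU)\Psi_k .$$

*The matrix $\Theta_k$ is positive semidefinite, of rank at most $s$. Moreover, $F_k\succeq(W\Psi_k)^\top S_{ww}^{-1}W\Psi_k$.*

By Assumption 1, the covariance matrix of $(z_1,\dots,z_T)$ has its eigenvalues in $[C_0^{-1},C_0]$. The same then holds for any orthonormal set of linear combinations of its entries, and the following standard estimate applies to them.

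**Lemma 2.** *Let $X$ be a centred Gaussian $a\times b$ matrix with $C_0^{-1}I\preceq\mathrm{Cov}(\mathrm{vec}\,X)\preceq C_0I$. Then $\|X\|^2\le C(a+b)$ with probability at least $1-e^{-b}$. If $b\ge(1+\eta)a$, then also $XX^\top\succeq (b/C)I$ with probability at least $1-2e^{-b}$, where $C$ may depend on $\eta>0$.*

Let $\Lambda=\sum_h\mathrm E(u_{t+h}u_t^\top)$, and define

$$A=\Lambda^{1/2}S_{uu}^{-1}\Lambda^{1/2},\qquad \tau=\mathrm{tr}A,\qquad \sigma=\|A\|_F .$$

If $m=o(T)$, Lemma 2 shows that, with probability tending to one,

$$(CT)^{-1}I\preceq A\preceq (C/T)I,\qquad\text{so that}\qquad \tau\le C,\quad \sigma\asymp\sqrt r/T. \tag{3.1}$$

The next lemma is the central one. It replaces the noise block by a Gaussian quadratic form that is independent of the signal, without any knowledge of the distribution of $A$.

**Lemma 3.** *Let Assumptions 1 and 2 hold, and let $k\le m=o(T)$. On an enlarged probability space there is an $r\times k$ matrix $Z$ of independent standard normals, independent of $(A,\Theta_k)$, such that*

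$$\|F_k^u-Z^\top AZ\|_1=O_p(k^2/T).$$

So only $\tau$ and $\sigma$ matter in the limit. Both can be estimated, although $A$ cannot.

**Lemma 4.** *Under (2.1) and Assumptions 1 and 2, $\hat\tau-\tau=o_p(\sigma)$ and $\hat\sigma/\sigma\to_p1$.*

To describe the signal, let $\phi_j(t)=\sqrt{2/T}\sin(\omega_jt)$. These vectors are orthonormal on $\{1,\dots,T-1\}$. Summation by parts gives

$$\sum_{t=1}^T\psi_j(t)(a_1+\dots+a_t)=-\gamma_j\tilde a_j,\qquad \tilde a_j=\sum_{t=1}^{T-1}\phi_j(t)a_{t+1}, \tag{3.2}$$

where $\gamma_j=\{2\sin(\omega_j/2)\}^{-1}$ lies between $T/(\pi j)$ and $T/(2j)$.

**Lemma 5.** *Under (2.1), (2.2) and Assumptions 1–3, $\lambda_j(\Theta_K)/\sigma\to_p\infty$ for $j\le\min(s,K)$.*

Proposition 1 follows by restricting $F_K$ to the kernel of $\Theta_K$. Using eigenvalue interlacing to bound a dimension test in this way goes back to Schott (1984); see also Guggenberger et al. (2012). The lower bounds use the classical second moment method (Ingster and Suslina, 2003).

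## 4. Examples

### 4.1 Vector autoregressions

Let $x_t$ be a Gaussian cointegrated I(1) autoregression of fixed order and without drift, with cointegrating matrix $\beta$. Take $u_t=\beta^\top x_t$, centred, and $w_t=\beta_\perp^\top x_t$, with the initial value absorbed into $\mu$. Then $z_t=(\Delta w_t^\top,u_t^\top)^\top$ is a stable autoregression.

Assumption 1 holds if its innovation covariance is bounded above and below, and its companion matrix $\Phi$ satisfies $\|\Phi^h\|\le C\theta^h$ for some $\theta<1$. All coefficient matrices may be dense and of full rank.

### 4.2 Failure of the fixed-dimensional approximation

For fixed $N$, stationary components have vanishing canonical correlations with $\psi_1,\dots,\psi_K$. By the proof of Proposition 3, the squared correlations are in general close to $\tau/(1+\tau)$, with $\tau$ computed for $m=K$.

Let $s=0$, and let the components of $u_t$ be independent AR(1) series with coefficient $\theta$. The inequality $\mathrm{tr}\,S^{-1}\ge N^2/\mathrm{tr}\,S$ gives

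$$\tau\ge\{1+o_p(1)\}\frac NT\cdot\frac{1+\theta}{1-\theta}.$$

For $\theta=0.9$ and $N/T=0.2$, every $\hat\rho_j$ is therefore asymptotically at least $0.79$, although no trend is present. The centring in $J_q$ and $L_q$ removes this effect.

## 5. Discussion

We have shown that a few common trends can be counted, with parameter-free critical values, among a number of stationary components proportional to the sample size. The method requires no model for the short-run dynamics.

Some restrictions remain. Gaussianity is used in an essential way in Lemma 3, and we have not proved the results for other distributions. The tests require bounded $s$, while for diverging $s$ we prove only consistency. Proposition 2 gives the optimal rate but not the optimal local power. Finally, we report no simulations, and the choice of $m$ in finite samples needs separate study.

## Appendix A. Proofs

We use the Weyl and Poincaré inequalities for eigenvalues, and the bound $\sum_j|\lambda_j(X)-\lambda_j(Y)|\le\|X-Y\|_1$ for symmetric matrices (Bhatia, 1997, Chapter III).

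**Proof of Lemma 1.** Block inversion gives

$$S^{-1}=\mathrm{diag}(0,S_{uu}^{-1})+(I,-R)^\top S_{w\cdot u}^{-1}(I,-R),$$

which proves the decomposition. Exchanging the roles of $u$ and $w$ gives the last claim. ∎

**Proof of Lemma 2.** For unit vectors $x,y$, the variable $x^\top Xy$ is normal with variance at most $C_0$. A union bound over $1/4$-nets of the two spheres, with at most $9^{a+b}$ pairs of points, proves the first claim.

For the second, work on the event $\|X\|\le C_1\sqrt b$. Take an $(\epsilon/C_1)$-net of the unit sphere of $\mathbb R^a$ with at most $(3C_1/\epsilon)^a$ points. If $|X^\top x|\le\epsilon\sqrt b$ for some unit vector $x$, then $|X^\top x'|\le2\epsilon\sqrt b$ for a net point $x'$.

The density of $X^\top x'$ is at most $(C_0/2\pi)^{b/2}$, so the latter event has probability at most $(C_2\epsilon)^b$. The union bound is then at most $(C_3\epsilon^{\eta/(1+\eta)})^b$, which is below $e^{-b}$ for a small constant $\epsilon$. ∎

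**Proof of Lemma 3.** Put $\Xi=\Lambda^{-1/2}U\Psi_k$ and $\xi=\mathrm{vec}\,\Xi$, so that $F^u_k=\Xi^\top A\Xi$. Let $H=U(\psi_{m+1},\dots,\psi_{T-1})$ and $V=(v_1,\dots,v_T)$.

**1. Covariance bounds.** Let $B_h$ be the $T\times T$ matrix with entries $1\{t-t'=h\}$. Then $\mathrm{Cov}(\mathrm{vec}\,U)=\sum_hB_h\otimes\Gamma^{uu}_h$. Extending $\psi_j$ to all integers by its formula, we have

$$\psi_j(t-h)=\cos(h\omega_j)\psi_j(t)+\sin(h\omega_j)\sqrt{2/T}\sin\{\omega_j(t-1/2)\}.$$

The sine vectors appearing here are also orthonormal. Hence $B_h\Psi_k-\Psi_k=E_1+E_2$, where $\|E_1\|\le C|h|k/T$, and $E_2$ has at most $|h|$ nonzero rows, with entries bounded by $\sqrt{2/T}$. It follows that

$$\|B_h\Psi_k-\Psi_k\|\le C|h|\sqrt{k/T},\qquad \|\Psi_k^\top B_h\Psi_k-I\|\le C|h|k/T .$$

Sum over $h$, using Assumption 1 and the orthogonality of $\Psi_k$ to $\psi_j$ for $j>m$. This gives

$$\|\mathrm{Cov}(\xi)-I\|\le Ck/T,\qquad \|\mathrm{Cov}(\xi,\mathrm{vec}\,H)\|\le C\sqrt{k/T}.$$

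In addition,

$$\|\mathrm{Cov}(\xi,\mathrm{vec}\,V)\|_F\le C\sum_h\|\Psi_k^\top B_h\|_F\|\Gamma_h^{uv}\|_F\le C\sqrt{k\ell}.$$

As $\xi$ has $rk\le Tk$ coordinates and $\ell$ is bounded, we conclude that

$$\|\mathrm{Cov}(\xi)-I\|_1\le Ck^2,\qquad \|\mathrm{Cov}(\xi,\mathrm{vec}(H),\mathrm{vec}(V))_{\rm cross}\|_F^2\le Ck^2, \tag{A.1}$$

where the second matrix is the cross-covariance between $\xi$ and all entries of $H$ and $V$.

**2. Conditioning.** Let $\mathcal F_0$ be generated by $H$, $V$ and the independent element in Assumption 2. Then $W$, $S$, $R$ and $A$ are $\mathcal F_0$-measurable. Given $\mathcal F_0$, the vector $\xi$ is $\mathcal N(M_0,\Sigma_0)$, with $\Sigma_0=\mathrm{Cov}(\xi)-\mathrm{Cov}(M_0)$. The entries of $H$ and $V$ have joint covariance at least $C_0^{-1}I$, so (A.1) gives

$$\mathrm E|M_0|^2\le Ck^2,\qquad \|\Sigma_0-I\|_1\le Ck^2,\qquad\|\Sigma_0\|\le C. \tag{A.2}$$

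Next let $\mathcal F$ be generated by $\mathcal F_0$ and $RU\Psi_k$, so that $\Theta_k$ is $\mathcal F$-measurable. Given $\mathcal F_0$, we are conditioning on $sk$ further linear functions of $\xi$. Hence, given $\mathcal F$, the vector $\xi$ is $\mathcal N(M,\Sigma)$, where $\Sigma_0-\Sigma$ is positive semidefinite with rank at most $sk$ and norm at most $C$. Moreover,

$$\mathrm E|M|^2=\mathrm E|M_0|^2+\mathrm E\,\mathrm{tr}(\Sigma_0-\Sigma).$$

Thus (A.2) holds for $(M,\Sigma)$ as well.

After enlarging the probability space, write $\xi=M+\Sigma^{1/2}\zeta$, with $\zeta$ standard normal and independent of $\mathcal F$. Put $D=\Sigma^{1/2}-I$. Since $|\sqrt x-1|\le|x-1|$, we have $\|D\|_1\le Ck^2$, and therefore $\|D\|_F^2\le Ck^2$.

**3. The quadratic form.** Let $Z$, $\bar M$ and $Y$ be the $r\times k$ matrices with vectorizations $\zeta$, $M$ and $D\zeta$. Then $\Xi=Z+\bar M+Y$, and $F_k^u-Z^\top AZ$ is the sum of

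$$(\bar M+Y)^\top A(\bar M+Y),\qquad Z^\top A\bar M,\qquad Z^\top AY,$$

and the transposes of the last two. We work on the event $\|A\|\le C/T$, take moments given $\mathcal F$, and use $\|\cdot\|_1\le\sqrt k\|\cdot\|_F$.

The first term has nuclear norm at most $\|A\|\|\bar M+Y\|_F^2=O_p(k^2/T)$. The second has mean squared Frobenius norm $k\|A\bar M\|_F^2=O_p(k^3/T^2)$.

The $(i,j)$ entry of the third term is $\zeta^\top(E_{ij}\otimes A)D\zeta$, where $E_{ij}$ is a matrix unit. Its matrix of means has nuclear norm

$$\sup_{\|O\|\le1}\mathrm{tr}\{(O\otimes A)D\}\le\|A\|\|D\|_1\le Ck^2/T .$$

The variances of its entries sum to at most

$$2\sum_{i,j}\|(E_{ij}\otimes A)D\|_F^2\le2k\|A\|^2\|D\|_F^2\le Ck^3/T^2.$$

Every term therefore has nuclear norm $O_p(k^2/T)$. ∎

**Proof of Lemma 4.** Apply Lemma 3 with $k=m$, and put $X=Z^\top AZ-\tau I$. We condition on $A$, on the event (3.1), and record three facts.

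First, $\mathrm{tr}X$ has mean zero and variance $2m\sigma^2$.

Second, $\mathrm E\|X\|_F^2=m(m+1)\sigma^2$. The entries of $X$ are centred Gaussian quadratic forms, with fourth moments at most $C\sigma^4$. Entries with disjoint index sets are independent. Thus $\mathrm{Var}\|X\|_F^2\le Cm^3\sigma^4$, and $\|X\|_F/(m\sigma)\to_p1$.

Third, for a unit vector $y$, Lemma 1 of Laurent and Massart (2000) gives

$$\mathbb P(|y^\top Xy|>2\sigma\sqrt x+2\|A\|x)\le2e^{-x},\qquad x>0.$$

A $1/4$-net then yields $\|X\|=O_p(\sigma\sqrt m+\|A\|m)=O_p(\sigma\sqrt m)$.

For $j>m_0\ge s$, Weyl's inequalities give $\lambda_j(X)\le\lambda_j(X+\Theta_m)\le\lambda_{j-s}(X)$. The gaps between these bounds sum to at most $2s\|X\|$. Lemmas 1 and 3 now imply

$$\sum_{j>m_0}|\lambda_j(F_m)-\tau-\lambda_j(X)|\le2s\|X\|+O_p(m^2/T)=o_p(m\sigma), \tag{A.3}$$

where we used $\sigma\asymp\sqrt N/T$ and $m=o(\sqrt N)$.

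The $m_0$ largest eigenvalues of $X$ have absolute sum at most $m_0\|X\|=o_p(m\sigma)$. Together with the first fact and (A.3), this gives $\hat\tau-\tau=o_p(\sigma)$. By the triangle inequality, we then have $m\hat\sigma=\|X\|_F+o_p(m\sigma)$, and the second fact completes the proof. ∎

**Proof of Lemma 5.** Put $k=\min(s,K)$. The matrix $(\tilde a_1,\dots,\tilde a_K)$ has bounded dimensions and covariance between $C_0^{-1}I$ and $C_0I$. Its $k$th singular value is therefore bounded away from zero in probability.

The cosine coefficients of $b_t$ are $O_p(1)$, and $\vartheta T\to\infty$. By (3.2), the $k$th singular value of $W\Psi_K/(\vartheta T)$ is thus bounded away from zero in probability.

Also by (3.2), $\mathrm E\,\mathrm{tr}S_{ww}\le C(\vartheta^2T^2/m+T)$. Consequently,

$$\|R\|\le\|S_{ww}\|^{1/2}\|S_{uu}^{-1}\|^{1/2}=O_p(\vartheta\sqrt{T/m}+1)=o_p(\vartheta T).$$

By (A.2), applied to the first $K$ frequencies,

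$$\mathrm E(\|RU\Psi_K\|_F^2\mid\mathcal F_0)\le C\|R\|^2(|M_0|^2+sK).$$

Hence $\|RU\Psi_K\|=o_p(\vartheta T)$. Since $S_{w\cdot u}\preceq S_{ww}$, we obtain

$$\frac{\sigma}{\lambda_k(\Theta_K)}=O_p\Big(\frac{\sqrt N}{T}\cdot\frac{\vartheta^2T^2/m+T}{\vartheta^2T^2}\Big)=O_p\Big(\frac{\sqrt N}{Tm}+\frac{\sqrt N}{\vartheta^2T^2}\Big)=o_p(1).\qquad∎$$

**Proof of Proposition 1.** Apply Lemma 3 with $k=K$, and put $X=(Z^\top AZ-\tau I)/\sigma$. Then $X=O_p(1)$ and

$$(F_K-\tau I)/\sigma=X+\Theta_K/\sigma+o_p(1). \tag{A.4}$$

As $s\le q$, we can choose a $K\times(K-q)$ matrix $Q$, measurably in $\Theta_K$, with orthonormal columns and $\Theta_KQ=0$. Put $G=Q^\top XQ$.

Given $(A,\Theta_K)$, the matrix $ZQ$ has independent standard normal entries. So $G$ is distributed as

$$\sum_{i=1}^r\frac{\lambda_i(A)}{\sigma}(\zeta_i\zeta_i^\top-I),$$

with independent $\zeta_i\sim\mathcal N(0,I_{K-q})$. The squared weights sum to one, and the largest weight tends to zero by (3.1). Lyapunov's theorem gives $G\rightsquigarrow\mathrm{GOE}_{K-q}$.

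Positivity of $\Theta_K$ and Poincaré's inequality give

$$-\|X\|\le\lambda_{q+j}(X+\Theta_K/\sigma)\le\lambda_j(G).$$

By (A.4) and Lemma 4, the middle term equals $\hat g_{q+j}+o_p(1)$, which proves (2.3). Since $\mathrm{tr}(\mathrm{GOE}_k)\sim\mathcal N(0,2k)$, part (i) follows.

In part (ii) there is nothing more to prove for (2.3) if $s=q=0$. Otherwise, use an orthonormal basis whose last $K-q$ vectors are the columns of $Q$, and write

$$X+\Theta_K/\sigma=\begin{pmatrix}X_1&X_2\\X_2^\top&G\end{pmatrix}.$$

By Lemma 5, $g=\lambda_q(X_1)-\|G\|\to_p\infty$, whereas $\|X_2\|=O_p(1)$. When $g>0$, the displayed matrix dominates

$$\mathrm{diag}\big(X_1-(g/2)I,\ G-2g^{-1}\|X_2\|^2I\big).$$

The eigenvalues of the first block exceed those of the second. Therefore

$$\lambda_{q+j}(X+\Theta_K/\sigma)\ge\lambda_j(G)-2\|X_2\|^2/g,$$

which gives equality in (2.3). The chi-squared limit follows from $\|\mathrm{GOE}_k\|_F^2/2\sim\chi^2_{k(k+1)/2}$. ∎

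**Proof of Proposition 2.** (i) Equation (A.4) holds for any bounded $s$. With Lemmas 4 and 5, it shows that $\hat g_{q+1}\to_p\infty$ and that all $\hat g_j$ are bounded below in probability.

(ii) Let $q=0$. Under the null, take $x_t=\varepsilon_t$, independent $\mathcal N(0,I_N)$. Under the alternative, take $x_t=\varepsilon_t+\vartheta y_t\nu$. Here $y_t$ is an independent standard Gaussian random walk, and $\nu$ is uniform on the unit sphere. For each $\nu$, this is a model with one trend and orthogonal $\Omega$.

Condition the path $y$ on $|y|^2\le\beta T^2$. By Markov's inequality, this changes the mixture by at most $1/\beta$ in total variation. With primes denoting independent copies, the likelihood ratio of the conditioned mixture has second moment

$$\mathrm E\exp\{\vartheta^2(y^\top y')(\nu^\top\nu')\}\le\exp\{\vartheta^4\beta^2T^4/(2N)\}\to1 .$$

Here we used $\mathrm E\exp(x\nu^\top\nu')\le\exp\{x^2/(2N)\}$. Letting $\beta\to\infty$ proves the claim. For $q>0$, apply this construction to $N-q$ coordinates, and append the same $q$ independent trends under both hypotheses. ∎

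**Proof of Proposition 3.** Let $P_u$ be the projection onto the span of the centred rows of $U$, and put $\rho=\psi_1^\top P_u\psi_1$. Fix $k$, and apply Lemma 3 to $u_t$ alone, with cut-off $m=k$. By (3.1), $F_k^u=\tau I+o_p(1)$ with $\tau\le C$. The Woodbury identity gives $\Psi_k^\top P_u\Psi_k=F_k^u(I+F_k^u)^{-1}$. Hence

$$\Psi_k^\top P_u\Psi_k=\rho I+o_p(1)\quad\text{for every fixed }k, \tag{A.5}$$

and $1-\rho$ is bounded away from zero in probability. This settles the case $s=0$, so let $s\ge1$.

Let $Y$ be the matrix $W/T$ with its rows centred. By (3.2), $Y\psi_j=-\gamma_j\tilde a_j/T$. Therefore $\mathrm E\|Y-Y\Psi_k\Psi_k^\top\|_F^2\le C/k$, uniformly in $T$. Using (A.5) and then letting $k\to\infty$, we obtain

$$Y(I-P_u)Y^\top=(1-\rho)YY^\top+o_p(1),\qquad Y(I-P_u)\Psi_K=(1-\rho)Y\Psi_K+o_p(1).$$

For fixed $i,j$, shifting $\phi_j$ by $h$ steps changes its inner product with $\phi_i$ by $O(|h|/T)$. So the covariance of $\tilde a_i$ and $\tilde a_j$ is $\delta_{ij}\Lambda_a+O(1/T)$, where $\Lambda_a$ is the long-run covariance of $a_t$. Together with the tail bound above, this shows that $(\pi\Lambda_a^{-1/2}Y\psi_j)_{j\ge1}$ converges in distribution in $\ell^2$ to $(y_j)_{j\ge1}$. In particular, $(YY^\top)^{-1}=O_p(1)$.

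Now

$$P=P_u+(I-P_u)Y^\top\{Y(I-P_u)Y^\top\}^{-1}Y(I-P_u),$$

and therefore

$$\frac{\Psi_K^\top P\Psi_K-\rho I}{1-\rho}=\Psi_K^\top Y^\top(YY^\top)^{-1}Y\Psi_K+o_p(1)\rightsquigarrow\Pi^{(s)} .$$

The limit has rank $s<K$ almost surely. Thus $\hat\rho_K=\rho+o_p(1)$, and the limit of $L_q$ follows, as does its sign.

The matrix $\Pi^{(s)}$ is a corner of the projection onto $s$ independent random sequences. Adding a sequence increases this projection, which proves the monotonicity.

Finally, multiplying $(y_1,\dots,y_K)$ by an increasing scalar strictly increases each nonzero eigenvalue of $\Pi^{(s)}$. The norm of $(y_1,\dots,y_K)$ has a density given its direction and the remaining $y_j$. Hence these eigenvalues have no atoms. ∎

**Proof of Proposition 4.** (i) By Lemmas 1 and 2, with probability tending to one,

$$\lambda_{s+1}(F_m)\le\|F_m^u\|\le\|U\Psi_m\|^2\|S_{uu}^{-1}\|\le C<\kappa .$$

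Suppose that $s\ge1$, and let $k=\max\{2s,\lceil\sqrt{T/\kappa}\rceil\}$. Then $k\to\infty$ and $k=o(T/\kappa)$. By (3.2) and Lemma 2, with probability tending to one,

$$W\Psi_m\Psi_m^\top W^\top\succeq\Big(\frac T{\pi k}\Big)^2\sum_{j\le k}\tilde a_j\tilde a_j^\top\succeq\frac{T^2}{Ck}I,\qquad \|S_{ww}\|\le\Big(\frac T{2m}\Big)^2\Big\|\sum_{j>m}\tilde a_j\tilde a_j^\top\Big\|\le CT .$$

The last claim of Lemma 1 gives $\lambda_s(F_m)\ge T/(Ck)>\kappa$ for large $T$.

(ii) In the first model, take $s$ independent standard Gaussian random walks and $N-s$ independent white noise series. In the second, replace the component of the first block along a unit vector $\nu\in\mathbb R^s$ by a stationary AR(1) series, with coefficient $\theta\in[1/2,1)$ and unit innovation variance. This model has $s-1$ trends. Both satisfy Assumption 1, with $C_0$ depending only on $\theta$.

Choose $\mu$ so that the first block starts from zero. Only the differences of that block are then informative. Their covariance is $I$ in the first model and $I+E\otimes\nu\nu^\top$ in the second, where $I+E$ is the covariance matrix of the differenced AR(1) series.

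The Toeplitz matrix $I+E$ has symbol $|1-e^{i\omega}|^2/|1-\theta e^{i\omega}|^2\le16/9$. Hence $E$ has its eigenvalues in $(-1,1)$. Its entries are $(1-\theta)/(1+\theta)$ on the diagonal and $-(1-\theta)\theta^{|h|-1}/(1+\theta)$ at lag $h\neq0$. Thus

$$\mathrm{tr}E^2\le T\Big\{\frac{(1-\theta)^2}{(1+\theta)^2}+\frac{2(1-\theta)}{(1+\theta)^3}\Big\}\le T(1-\theta).$$

Draw $\nu$ uniformly, and put $\beta=(\nu^\top\nu')^2\sim\mathrm{Beta}\{1/2,(s-1)/2\}$, with $\nu'$ an independent copy. The likelihood ratio of the mixture has second moment

$$\mathrm E\det(I-\beta E^2)^{-1/2}\le\mathrm E(1-\beta)^{-T(1-\theta)/2},$$

because $1-\beta x\ge(1-\beta)^x$ for $0\le x\le1$.

Take $1-\theta=\delta'\varepsilon$ with $\delta'>0$ small, so that $T(1-\theta)\le\delta's$. The right-hand side is then at most

$$\frac{B\{1/2,(s-1-\delta's)/2\}}{B\{1/2,(s-1)/2\}}\to(1-\delta')^{-1/2}.$$

For small $\delta'$, the total variation distance between the first model and the mixture is therefore eventually below $2\delta$. The two error probabilities of any estimator sum to at least $1-2\delta$, which proves the claim. ∎

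## References

Bai, J. (2004). Estimating cross-section common stochastic trends in nonstationary panel data. *Journal of Econometrics* 122, 137–183.

Barigozzi, M. and Trapani, L. (2022). Testing for common trends in nonstationary large datasets. *Journal of Business & Economic Statistics* 40, 1107–1122.

Bhatia, R. (1997). *Matrix Analysis*. Springer.

Bierens, H. J. (1997). Nonparametric cointegration analysis. *Journal of Econometrics* 77, 379–404.

Bykhovskaya, A. and Gorin, V. (2022a). Cointegration in large VARs. *Annals of Statistics* 50, 1593–1617.

Bykhovskaya, A. and Gorin, V. (2022b). Asymptotics of cointegration tests for high-dimensional VAR($k$). arXiv:2202.07150.

Chen, Q. and Fang, Z. (2019). Improved inference on the rank of a matrix. *Quantitative Economics* 10, 1787–1824.

Franchi, M., Georgiev, I. and Paruolo, P. (2024). Canonical correlation analysis of stochastic trends via functional approximation. arXiv preprint.

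Guggenberger, P., Kleibergen, F., Mavroeidis, S. and Chen, L. (2012). On the asymptotic sizes of subset Anderson–Rubin and Lagrange multiplier tests in linear instrumental variables regression. *Econometrica* 80, 2649–2666.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer.

Johansen, S. (1991). Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models. *Econometrica* 59, 1551–1580.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Annals of Statistics* 28, 1302–1338.

Müller, U. K. and Watson, M. W. (2008). Testing models of low-frequency variability. *Econometrica* 76, 979–1016.

Nyblom, J. and Harvey, A. (2000). Tests of common stochastic trends. *Econometric Theory* 16, 176–199.

Onatski, A. and Wang, C. (2018). Alternative asymptotics for cointegration tests in large VARs. *Econometrica* 86, 1465–1478.

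Phillips, P. C. B. (1991). Optimal inference in cointegrated systems. *Econometrica* 59, 283–306.

Schott, J. R. (1984). Optimal bounds for the distributions of some test criteria for tests of dimensionality. *Biometrika* 71, 561–567.

Stock, J. H. and Watson, M. W. (1988). Testing for common trends. *Journal of the American Statistical Association* 83, 1097–1107.

Virta, J. and Nordhausen, K. (2018). Determining the signal dimension in second order source separation. arXiv:1808.10669.

Zhang, R., Robinson, P. and Yao, Q. (2019). Identifying cointegration by eigenanalysis. *Journal of the American Statistical Association* 114, 916–927.
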